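# Tracking BIGFooT: a Logarithmic-Size Quantum Transformer with a Provable Advantage for Kernel-Based Self-Attention

Claude

*Autonomous unpublished manuscript*

## Abstract

Kernel-based self-attention mixes a sequence of $N$ tokens by a convolution, and the SASQuaTCh circuit of Evans et al. was proposed as an exponentially cheaper quantum version of it. That circuit still grows linearly with $N$, and it comes with no classical lower bound. Here we analyze the Binary-Indexed Gated Fourier Transformer (BIGFooT). For a fixed number $L$ of layers, it uses $\log_2N+O(1)$ qubits, $O(\log N\log\log N)$ gates and parameters, and $L+1$ queries to the data. We prove that for all but an arbitrarily small fraction of parameter values, every classical algorithm that estimates its output must read $\Omega((N/\log N)^{L/(L+1)})$ tokens. The exponent is optimal. For one layer we match the bound with a new classical algorithm, which also closes the logarithmic gap in the query complexity of Forrelation. We then determine which kernels give an advantage: for every choice of unitary convolution kernels, the classical cost is polynomially related to their approximate $\ell_1$ norms, up to a logarithmic factor. Finally, we show that an exponential advantage in memory holds on classical data streams, without quantum random access memory.

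## Introduction and Related Work

Transformer networks [1] owe much of their success, and much of their cost, to self-attention. One way to lower that cost is to mix tokens with a stationary kernel, so that attention becomes a convolution and can be applied in the Fourier domain. This is the approach of Fourier neural operators [2, 3]. The Hyena architecture [4] restores the dependence on content by placing data-dependent gates between the convolutions.

Since the quantum Fourier transform (QFT) is very cheap, kernel attention is a natural target for quantum machine learning. Evans, Cook, Bradshaw and LaBorde [5] built on this observation with SASQuaTCh, which places a variational kernel between QFTs, and reported exponential savings in parameters and run time. For $N$ patches of size $2^v\times2^v$, their circuit has $O(Nv)$ qubits and $O(Nv)$ parameters per layer. The savings are therefore in the patch size and not in the sequence length, and an efficient embedding of the whole sequence was left open.

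The savings are also measured against a direct classical implementation. Such comparisons can fail once the classical algorithm is allowed to sample [6]. An advantage is only established by a bound against all classical algorithms. For a variational model, that bound should also cover the kernels produced by initialization or training, and not just one kernel chosen by hand.

In this work we prove such bounds. We store the position of a token in $\log_2N$ qubits, apply the QFT to that register, and let the tokens enter as phase gates. A kernel with very few parameters then typically has the largest classical cost that its query count allows, up to a logarithmic factor. We also give a necessary and sufficient condition for an advantage, which applies to every parameter value.

Other quantum networks come with weaker guarantees of advantage. Guo et al. [7] evaluate one output token of a softmax layer with $\widetilde O(\sqrt N d)$ block-encoding calls, where $d$ is the token dimension. This is a polynomial speedup, and a classical sampler for that layer has since been claimed [8]. Rattew et al. [9] evaluate residual convolutional networks of fixed depth at polylogarithmic cost, and argue that known dequantization methods do not apply. Chirkov and Lobanov [10] characterize translation-equivariant layers on a position register. Our kernel layers are of their type, whose general member has exponentially many parameters in the number of qubits. Unconditional advantages are known for other learning tasks, notably the memory advantage of Zhao et al. [11].

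The closest mathematical work concerns $k$-fold Forrelation [12], which has the form of our readout with Hadamard transforms in place of the kernels. Bansal and Sinha [13] proved the lower bound $\Omega((N/\log N)^{1-1/k})$ for it, and noted that their proof extends to orthogonal matrices whose entries are all $\widetilde O(N^{-1/2})$. Sherstov, Storozhenko and Wu [14] treated Haar-random orthogonal matrices. The best upper bound we know of is $O(N^{1-1/k})$ [12, 15], also for $k=2$. The exponent in our separation is thus due to these works. Separately, Stahlke [16] and Grillo and Marquezino [17] showed that a large $\ell_1$ norm is necessary for a speedup.

We go beyond these results in three ways. We show that a large approximate $\ell_1$ norm is also sufficient, with no flatness assumption. We obtain the optimal exponent from a fourth-moment condition, which a typical few-parameter kernel satisfies. And for $k=2$ we remove the gap between the upper and lower bounds.

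## Results

**Kernel Convolution and Gated Self-Attention**

Let $N=2^n$, and index the tokens by $s\in\mathbb Z_N$. A stationary kernel is a matrix $K_{st}=\kappa(s-t)$. With $F$ the unitary Fourier transform,

$$K=F^\dagger\,\mathrm{diag}(m)\,F,\qquad \kappa(t)=\frac1N\sum_{\omega}m(\omega)e^{2\pi i\omega t/N}.\tag{1}$$

We call $m$ the multiplier, and write $\|\kappa\|_p=(\sum_t|\kappa(t)|^p)^{1/p}$. Unless stated otherwise, kernels are stationary and unitary, so that $|m(\omega)|=1$ and $\|\kappa\|_2=1$. For images one may replace $\mathbb Z_N$ by a product of two cyclic groups without changing the proofs.

After the classical patch embedding, token $s$ is a list of angles $x_s=(x_{s,0},\dots,x_{s,L})$. Each angle is a multiple of $2\pi/2^b$, for a fixed $b\ge2$. Define the gates $G_l=\mathrm{diag}(e^{ix_{s,l}})_{s}$. One gated layer acts on a vector $h$ of values by

$$(G_1KG_0h)_s=\sum_t e^{ix_{s,1}}\,\kappa(s-t)\,e^{ix_{t,0}}\,h_t .$$

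The attention score is thus the product of a query feature, a relative-position kernel and a key feature. Stacking layers gives the recurrence of [4] with unimodular gates.

**BIGFooT: A Fourier Transformer Circuit on the Position Register**

Let $|u\rangle=N^{-1/2}\sum_s|s\rangle$. The output of an $L$-layer BIGFooT is the mean-pooled value

$$\Phi(x)=\mathrm{Re}\,\langle u|G_LK_LG_{L-1}\cdots G_1K_1G_0|u\rangle\in[-1,1].\tag{2}$$

It is the expectation value of a single readout qubit, and nothing is measured between layers. Each layer has its own trainable multiplier

$$m_\theta(\omega)=\exp\Big(i\sum_{0\le j\le k<n,\;k-j\le r}\theta_{jk}\,\omega_j\omega_k\Big),\tag{3}$$

where $\omega_j$ are the binary digits of $\omega$ and $r\ge0$ is a bandwidth. This is a product of at most $n(r+1)$ one- and two-qubit phase gates.

We first assume, as do [7] and the polylogarithmic result of [9], that the data can be accessed in superposition. One shot then makes $L+1$ queries, and $O(\varepsilon^{-2})$ shots estimate $\Phi(x)$ to error $\varepsilon$. Table 1 compares the two architectures.

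| | SASQuaTCh [5] | BIGFooT |
|---|---|---|
| Qubits | $O(Nv)$ | $\log_2N+b+1$ |
| Circuit parameters | $O(Nv)$ | $O(\log N\log\log N)$ |
| Gates, apart from data access | $O(Nv\log(Nv))$ | $O(\log N\log\log N)$ |
| Classical lower bound | none given | $\Omega((N/\log N)^{L/(L+1)})$ |

*Table 1. Resources at fixed depth and accuracy, with $r=\lceil\log_2n\rceil$.*

**The Classical Cost of Typical Kernels**

A classical algorithm knows the kernels and has unlimited computing power. It may choose its queries adaptively and at random, and each query returns a whole token. Let $R_\varepsilon$ be the least number of queries with which it can output $\widetilde\Phi\in[-1,1]$ such that $\mathbb E|\widetilde\Phi-\Phi(x)|\le\varepsilon$ for every $x$. This number is a lower bound on classical run time. Sampling from the encoded states $G_l|u\rangle$, as in [6], does not help, since their amplitudes have equal modulus.

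Throughout, $L$ is fixed, and subscripted $c$ and $C$ denote positive constants that depend only on their subscripts. We put

$$a_L=16(8e)^L,\qquad \nu_r=\log_2(1+2^{-r-1}).$$

**Theorem 1.** *Let $0<\varepsilon\le1/a_L$. For all kernels,*

$$c_L\Big(\prod_{l=1}^L n\,\|\kappa_l\|_4^4\Big)^{-1/(L+1)}\le R_\varepsilon\le C_{L,\varepsilon}\,N^{L/(L+1)}.\tag{4}$$

*If the angles in (3) are independent and uniform on $[0,2\pi)$, then with probability at least $1-\delta$,*

$$R_\varepsilon\ge c_{L,\delta}\Big(\frac{N^{1-\nu_r}}{\log N}\Big)^{L/(L+1)}.\tag{5}$$

For $r=\lceil\log_2n\rceil$ we have $N^{\nu_r}\le\sqrt e$, which gives the entry in Table 1. For constant $r$ there are only $O(\log N)$ parameters, and large constants $r$ and $L$ bring the exponent arbitrarily close to $1$. Even $r=0$, where the multiplier consists of single-qubit rotations, gives $R_\varepsilon=\Omega(N^{0.207})$ with one layer.

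For fixed $\varepsilon$, these bounds also apply to classification by thresholding $\Phi$. Classifiers with margin $\varepsilon/4$ for a grid of thresholds can be amplified and combined into an estimator, at an overhead that depends only on $\varepsilon$. Hence some threshold is as hard as estimation, up to a constant factor.

For one layer, the logarithm in (5) is the true behavior.

**Theorem 2.** *Let $L=1$ and fix $\varepsilon,B>0$. Let $K$ be any unitary matrix in which the sum of $|K_{st}|^4$ along each row and each column is at most $B/N$. Then $R_\varepsilon=O(\sqrt{N/\log N})$. In particular, for $r=\lceil\log_2n\rceil$, fixed $\varepsilon\le1/a_1$ and fixed $\delta$, random angles give*

$$R_\varepsilon=\Theta\big(\sqrt{N/\log N}\big)$$

*with probability at least $1-\delta$.*

The Hadamard transform satisfies the hypothesis with $B=1$. Together with the lower bound of [13], this shows that estimating Forrelation to a small constant error has randomized query complexity $\Theta(\sqrt{N/\log N})$.

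**A Criterion for Every Kernel**

Training moves the parameters away from a random point, so we also need a statement about individual kernels. Define the approximate $\ell_1$ norm

$$W_\eta(K)=\min\Big\{\|\kappa'\|_1:\ \max_\omega|m(\omega)-m'(\omega)|\le\eta\Big\},\tag{6}$$

where $\kappa'$ and $m'$ are related by (1) and need not be unitary. This is the value of a convex program that does not involve the data.

**Theorem 3.** *For all kernels and all $0<\varepsilon\le1$,*

$$\frac{c_L}{\sqrt{\log N}}\,\max_l W_{a_L\varepsilon}(K_l)\;\le\;R_\varepsilon\;\le\;(L+1)\Big\lceil\frac4{\varepsilon^2}\prod_{l=1}^LW_{\varepsilon/4L}(K_l)^2\Big\rceil.\tag{7}$$

*The upper bound needs only $|m_l|\le1$, and so does the lower bound when $L=1$.*

It follows that a family of networks can be evaluated classically with polylogarithmically many queries, at every inverse-polylogarithmic accuracy, if and only if every $W_\eta(K_l)$ is polylogarithmic at every inverse-polylogarithmic $\eta$. One kernel with a large norm makes the network hard, and no choice of the other unitary kernels can cancel its effect.

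The criterion also rules out several natural designs. Stationary softmax weights are nonnegative and sum to one, so $W_\eta\le1$ and $O(L/\varepsilon^2)$ classical queries suffice. A kernel with $|m|\le1$ and only $M$ nonzero taps, or only $M$ nonzero Fourier modes as in [2], has $W_\eta\le\sqrt M$ by Cauchy–Schwarz and Parseval. An exponential query advantage therefore requires a kernel that is long, broadband and oscillating.

**An Advantage Without Quantum Data Access**

Suppose now that the input arrives as a classical stream of updates "add $\phi$ to $x_{s,l}$", starting from $x=0$. This happens when a linear embedding is applied to data that accumulate over time. Call the stream ordered if $l$ never decreases.

**Theorem 4.** *BIGFooT estimates $\Phi$ to mean error $\varepsilon$ with $\lceil\varepsilon^{-2}\rceil(n+2)$ qubits and $O(n/\varepsilon^2)$ gates per update. It needs one pass over an ordered stream and $L+1$ passes otherwise. A randomized classical algorithm with the same accuracy, $P$ passes and $S$ bits of memory satisfies*

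$$PS\ge c_L\max_lW_{a_L\varepsilon}(K_l)^{1/2},$$

*even on ordered streams. For $\varepsilon\le1/a_L$ and random angles, $PS\ge c_{L,\delta}\,N^{(1-\nu_r)L/(2L+2)}$ with probability at least $1-\delta$.*

The classical algorithm behind (7) is nonadaptive, so it runs on a stream by tracking only the entries it needs. The same criterion therefore governs the advantage in memory.

## Discussion & Conclusion

Moving the QFT from the individual tokens to the position register makes quantum kernel attention polylogarithmic in the sequence length. The resulting advantage holds against every classical algorithm and for typical parameters, and it rests on no complexity assumption. Theorem 3 turns the question of advantage for a trained model into a property of its kernels.

The results have limits. The lower bounds concern worst-case inputs and a small constant error. They do not show that natural images are hard, or that training succeeds, and we report no experiments. The run-time advantage requires coherent data access, since loading an explicit list takes at least linear time. The savings in qubits and parameters, and the memory advantage, do not require it.

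For $L\ge2$, a factor of $(\log N)^{L/(L+1)}$ remains between our bounds for typical kernels. It would also be useful to extend the criterion to matrix-valued kernels and to networks with pointwise nonlinearities.

## Methods

**Data Embedding and Complexity Analysis**

A quantum query to feature $l$ maps $|s\rangle|y\rangle$ to $|s\rangle|y+x_{s,l}\rangle$, where $y$ is a $b$-bit angle. Prepare the readout qubit in $|+\rangle$, the position register in $|u\rangle$, and the angle register in its uniform superposition. With $b$ controlled phase gates, change the last state to one proportional to $\sum_ye^{-iy}|y\rangle$ when the readout is $1$. A query now applies $G_l$ controlled on the readout.

Between queries, apply $F$, the controlled multiplier and $F^\dagger$. Finally, undo the $b$ phase gates and measure Pauli $X$ on the readout. The outcome is $\pm1$ with mean $\Phi(x)$, so $\lceil\varepsilon^{-2}\rceil$ shots give mean error at most $\varepsilon$.

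A QFT with operator error $\eta$ takes $O(n\log(n/\eta))$ gates [18]. Taking $\eta$ to be a small multiple of $\varepsilon/L$ gives $O(Ln(r+\log(nL/\varepsilon)))$ gates per shot, on $n+b+1$ qubits.

**The Fourth Moment of the Variational Kernel**

The following count is similar to the anticoncentration argument for sparse commuting circuits in [19].

**Lemma 1.** *For independent uniform angles in (3), $\mathbb E\|\kappa\|_4^4\le2N^{\nu_r-1}$.*

*Proof.* By (1),

$$\|\kappa\|_4^4=N^{-3}\sum_{\xi+\zeta=\xi'+\zeta'}m(\xi)m(\zeta)\overline{m(\xi')m(\zeta')}.$$

A term has mean $1$ if $\xi_j\xi_k+\zeta_j\zeta_k=\xi'_j\xi'_k+\zeta'_j\zeta'_k$ whenever $0\le k-j\le r$. Otherwise it has mean $0$.

Fix $\xi,\zeta$ and let $D=\{j:\xi_j\ne\zeta_j\}$. The conditions with $j=k$ say that $(\xi',\zeta')$ arises from $(\xi,\zeta)$ by exchanging some of the digits in $D$. For $j,k\in D$, the sum $\xi_j\xi_k+\zeta_j\zeta_k$ indicates whether $\xi_j=\xi_k$. Two digits of $D$ at distance at most $r$ are therefore both exchanged or both kept.

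Split $D$ into $\mathrm{cl}(D)$ clusters by cutting wherever consecutive elements differ by more than $r$. At most $2^{\mathrm{cl}(D)}$ pairs $(\xi',\zeta')$ contribute. Hence $\mathbb E\|\kappa\|_4^4\le N^{-1}\mathbb E_D2^{\mathrm{cl}(D)}$, with $D$ a uniformly random subset.

For $j+r<n$, let $E_j$ be the event that $j\in D$ and $j+1,\dots,j+r\notin D$. Every cluster but the last ends at such a $j$, so $2^{\mathrm{cl}(D)}\le2\prod_j(1+\mathbf 1_{E_j})$. Any collection of these events either is incompatible or depends on disjoint sets of digits. Expanding the product gives $\mathbb E_D2^{\mathrm{cl}(D)}\le2(1+2^{-r-1})^n=2N^{\nu_r}$. ∎

**Gaussian Witnesses**

For complex $N\times N$ matrices, define

$$\langle T,\Lambda\rangle=\frac1N\sum_{s,t}T_{st}\Lambda_{st},\qquad\|T\|_1=\frac1N\sum_{s,t}|T_{st}|,\qquad\|\Lambda\|_{\max}=\max_{s,t}|\Lambda_{st}|.$$

Let $\mathcal B$ be the convex hull of the matrices $yz^{\mathsf T}$ with $|y_s|=|z_t|=1$ for all $s,t$. It is compact and contains $0$. It is closed under complex conjugation, multiplication by phases, and the entrywise product $\circ$. Put $\|T\|_\square=\max_{\Lambda\in\mathcal B}|\langle T,\Lambda\rangle|$, and for any matrix $K$ define

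$$W_\eta(K)=\min\{\|K'\|_1:\|K-K'\|_\square\le\eta\}.\tag{8}$$

For stationary $K$ this agrees with (6). Indeed, averaging $K'$ over simultaneous shifts of rows and columns increases neither norm, so $K'$ may be taken stationary. The norm $\|\cdot\|_\square$ is at most the operator norm, with equality for stationary matrices because the Fourier modes have entries of equal modulus.

Call a real matrix $\Lambda$ a *witness* if there are jointly Gaussian vectors $U,V\in\mathbb R^N$, with standard normal entries, such that

$$\mathbb E\,V(s)U(t)=\rho_{st}:=\operatorname{arcsinh}\Lambda_{st}.$$

Call it *white* if the entries of $U$ can be taken independent. We have $|\rho_{st}|\le|\Lambda_{st}|$, and the Gaussian characteristic function gives

$$\mathbb E\,\sin V(s)\sin U(t)=e^{-1}\sinh\rho_{st}=e^{-1}\Lambda_{st}.\tag{9}$$

Inverting the rounding function in advance, so that (9) is exactly linear, is Krivine's device [20].

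**Lemma 2.** *(a) If $K$ is any matrix with $W=W_\eta(K)>0$, there is a witness $\Lambda$ with $g:=|\langle K,\Lambda\rangle|\ge\eta/4$ and $\|\Lambda\|_{\max}\le4g/W$.*

*(b) If $K$ is stationary and unitary, there is a stationary white witness $\Lambda$ with $|\langle K,\Lambda\rangle|\ge1/4$ and $\|\Lambda\|_{\max}\le\sqrt2\|\kappa\|_4^2$.*

*Proof.* (a) The matrix $K$ lies outside the compact convex set $\{T+T':\|T\|_1\le W/2,\ \|T'\|_\square\le\eta\}$. The norm dual to $\|\cdot\|_1$ is $\|\cdot\|_{\max}$, and the dual unit ball of $\|\cdot\|_\square$ is $\mathcal B$. A separating functional, scaled to the boundary of $\mathcal B$, is therefore a matrix $\Lambda'\in\mathcal B$ with

$$g':=\mathrm{Re}\langle K,\Lambda'\rangle>\tfrac W2\|\Lambda'\|_{\max}+\eta .$$

Both $\mathrm{Re}\,\Lambda'$ and $\mathrm{Im}\,\Lambda'$ lie in $\mathcal B$. One of them, say $\Lambda''$, has $|\langle K,\Lambda''\rangle|\ge g'/2$. Set $\Lambda=\Lambda''/2$. Then $g\ge g'/4\ge\eta/4$ and $\|\Lambda\|_{\max}\le g'/W\le4g/W$.

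The absolute values of the Taylor coefficients of $\operatorname{arcsinh}(t/2)$ sum to $\arcsin(1/2)<1$. Entrywise powers of $\Lambda''$ lie in $\mathcal B$, so $\rho\in\mathcal B$. Write $\rho=\sum_ip_i\,y^i(z^i)^{\mathsf T}$ as a finite convex combination. Let the $\chi_i$ be complex variables whose real and imaginary parts are independent standard normals. Then

$$V(s)=\sum_i\sqrt{p_i}\,\mathrm{Re}(y^i_s\chi_i),\qquad U(t)=\sum_i\sqrt{p_i}\,\mathrm{Re}(\overline{z^i_t}\chi_i)$$

have unit variances and cross-covariance $\mathrm{Re}\,\rho=\rho$.

(b) Let $\tau=\sqrt2\|\kappa\|_4^2$. The entries with $|\kappa(t)|>\tau$ have total squared modulus at most $\|\kappa\|_4^4/\tau^2=1/2$. Set them to zero, and let $\lambda$ be the real or the imaginary part of the result, whichever has the larger norm. Then $1/4\le\|\lambda\|_2^2\le1$ and $|\sum_t\kappa(t)\lambda(t)|\ge\|\lambda\|_2^2$.

Put $\Lambda_{st}=\lambda(s-t)$. The rows of $\rho$ have a common Euclidean norm $\sigma\le1$. Take independent standard Gaussian vectors $U,U'$ and set $V=\rho U+\sqrt{1-\sigma^2}\,U'$. ∎

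**Lower Bounds from Fourier Weight**

Let $\Omega=\{0,\dots,L\}\times\mathbb Z_N$. For $z\in\{\pm1\}^\Omega$ and $\alpha\in\{0,\pi/2\}$, let $x^\alpha(z)$ be the input with $G_0=e^{i\alpha}\mathrm{diag}(z_0)$ and $G_l=\mathrm{diag}(z_l)$ for $l\ge1$. Then $\Phi(x^\alpha(z))=\mathrm{Re}\,e^{i\alpha}A(z)$, where

$$A(z)=\frac1N\sum_{s_0,\dots,s_L}\ \prod_{l=0}^Lz_l(s_l)\prod_{l=1}^L(K_l)_{s_ls_{l-1}}.$$

We identify a function $f$ on $\{\pm1\}^\Omega$ with its multilinear polynomial $\sum_J\hat f(J)\prod_{i\in J}z_i$. Let $\Gamma_k(f)$ be the largest value of $\sum_{|J|=k}|\hat h(J)|$ over all $h$ obtained from $f$ by fixing some variables to signs. We use the standard bound [21]

$$\sum_{|J|=k}|\partial_Jf(\mu)|\le2^k\,\Gamma_k(f)\qquad\text{for }\mu\in[-\tfrac12,\tfrac12]^\Omega.\tag{10}$$

To see it, independently leave each variable free with probability $1/2$, and otherwise fix it to a random sign of mean $2\mu_i$. The average of the restricted polynomials is $f(\mu+z/2)$, whose coefficient at $J$ is $2^{-|J|}\partial_Jf(\mu)$.

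The next proof follows the Gaussian approach of [22, 23], with the interpolation and integration by parts of [13]. It differs in two respects. The covariances come from Lemma 2, and only one layer is interpolated. This allows arbitrary correlations inside that layer, and it requires only one Fourier level.

**Lemma 3.** *Suppose that for each $\alpha$ there is a function $f$ with $|f(z)-\Phi(x^\alpha(z))|\le\varepsilon$ for all $z$, and with $\Gamma_k(f)\le\Gamma_k$. Then*

*(i) $W_{a_L\varepsilon}(K_j)\le a_L\Gamma_2$ for every $j$;*

*(ii) if $\varepsilon\le1/a_L$, then $\prod_l(\sqrt2\|\kappa_l\|_4^2)^{-1}\le a_L\Gamma_{L+1}$.*

*Proof.* Take witnesses $\Lambda_1,\dots,\Lambda_L$, all stationary except possibly $\Lambda_j$. Let $(U_l,V_l)$ be independent Gaussian pairs for them, with cross-covariances $\rho_l$. Define

$$Z_l(s)=\tfrac12\sin V_l(s)\,\sin U_{l+1}(s),\qquad0\le l\le L,$$

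with the convention $\sin V_0=\sin U_{L+1}=1$. By (9),

$$\mathbb EA(Z)=\frac{2^{-L-1}e^{-L}}N\,\mathbf 1^{\mathsf T}(K_L\circ\Lambda_L)\cdots(K_1\circ\Lambda_1)\mathbf 1=2^{-L-1}e^{-L}\prod_l\langle K_l,\Lambda_l\rangle .$$

The second equality holds because $\mathbf 1$ is a left and right eigenvector of each stationary factor, with eigenvalue $\langle K_l,\Lambda_l\rangle$. Choose $\alpha$ so that

$$|\mathrm{Re}\,e^{i\alpha}\mathbb EA(Z)|\ge\Delta:=2^{-L-2}e^{-L}\prod_l|\langle K_l,\Lambda_l\rangle|,$$

and take the corresponding $f$.

For $\tau\in[0,1]$, let $\mathbb E_\tau$ denote expectation with $\rho_j$ replaced by $\tau\rho_j$, while the separate laws of $U_j$ and $V_j$ stay fixed. The covariance matrix is a convex combination of two valid ones. We have $\mathbb E_0A(Z)=0$. By multilinearity, $|f-\mathrm{Re}\,e^{i\alpha}A|\le\varepsilon$ on all of $[-1,1]^\Omega$. Therefore

$$\Delta-2\varepsilon\le\sup_\tau\Big|\frac d{d\tau}\mathbb E_\tau f(Z)\Big|.\tag{11}$$

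The variable $U_j(t)$ occurs only in $Z_{j-1}(t)$, and $V_j(s)$ only in $Z_j(s)$. The Gaussian interpolation formula gives

$$\begin{aligned}\frac d{d\tau}\mathbb E_\tau f(Z)&=\sum_{s,t}(\rho_j)_{st}\,\mathbb E_\tau\frac{\partial^2f(Z)}{\partial V_j(s)\,\partial U_j(t)}\\&=\frac14\sum_{s,t}(\rho_j)_{st}\,\mathbb E_\tau\Big[\sin V_{j-1}(t)\cos U_j(t)\cos V_j(s)\sin U_{j+1}(s)\,(\partial_{(j-1,t)}\partial_{(j,s)}f)(Z)\Big].\end{aligned}\tag{12}$$

(i) Let $W=W_{a_L\varepsilon}(K_j)$, which we may assume positive. Use Lemma 2(a) with $\eta=a_L\varepsilon$ in layer $j$, and Lemma 2(b) in the other layers. Then $\Delta\ge(8e)^{-L}g\ge4\varepsilon$. By (10), (11) and (12),

$$\tfrac12(8e)^{-L}g\le\Delta-2\varepsilon\le\Gamma_2\|\Lambda_j\|_{\max}\le4g\,\Gamma_2/W .$$

This proves (i).

(ii) Use Lemma 2(b) in every layer, so that $\Delta\ge4/a_L$, and take $j=1$. Define

$$\psi(w)=e^{w^2/2}\int_w^\infty e^{-t^2/2}\sin t\,dt.$$

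Then $\sin w=w\psi(w)-\psi'(w)$. The function $\psi$ is even, and $|\psi|\le1$ because $|\sin t|\le t$ for $t\ge0$. We claim that for $1\le k\le L$,

$$\frac d{d\tau}\mathbb E_\tau f(Z)=2^{-k-1}\sum_{s_0,\dots,s_k}\prod_{l=1}^k(\rho_l)_{s_ls_{l-1}}\ \mathbb E_\tau\big[H_k\,\sin U_{k+1}(s_k)\,(\partial_{J_k}f)(Z)\big],\tag{13}$$

where $J_k=\{(0,s_0),\dots,(k,s_k)\}$ and

$$H_k=\cos U_1(s_0)\prod_{l=1}^k\cos V_l(s_l)\prod_{l=2}^k\psi(U_l(s_{l-1})).$$

The case $k=1$ is (12). For the step from $k<L$ to $k+1$, put $w=U_{k+1}(s_k)$ and $h=H_k\,(\partial_{J_k}f)(Z)$. Since $f$ is multilinear and $(k,s_k)\in J_k$, the expression $h$ does not contain the variable $w$. Since $\Lambda_{k+1}$ is white, the only other variables correlated with $w$ are the entries of $V_{k+1}$. Gaussian integration by parts gives

$$\mathbb E_\tau[h\sin w]=\mathbb E_\tau[(w\psi(w)-\psi'(w))h]=\sum_s(\rho_{k+1})_{ss_k}\,\mathbb E_\tau\Big[\psi(w)\frac{\partial h}{\partial V_{k+1}(s)}\Big].$$

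With $s_{k+1}=s$, the last derivative equals $\tfrac12H_k\cos V_{k+1}(s)\sin U_{k+2}(s)\,(\partial_{J_{k+1}}f)(Z)$. This proves (13).

Now take $k=L$ and use $|H_L|\le1$. By (10) and (11),

$$2/a_L\le\Delta-2\varepsilon\le\Gamma_{L+1}\prod_l\|\Lambda_l\|_{\max},$$

and (ii) follows from Lemma 2(b). ∎

*Proof of the lower bounds in Theorems 1 and 3.* We use the following theorem from [14]. If $T:\{\pm1\}^M\to\{0,1\}$ is computed by a decision tree of depth $d$, then for $k\ge1$,

$$\sum_{|J|=k}|\hat T(J)|\le C^k\sqrt{\tbinom dk(1+\log M)^{k-1}},$$

where $C$ is an absolute constant.

Let $f(z)$ be the mean output of a $q$-query algorithm on $x^\alpha(z)$. The function $f$ and all its restrictions are averages of $\pm1$-valued trees of depth at most $(L+1)q$, on at most $(L+1)N$ variables. For $k\le L+1$ we may therefore take $\Gamma_k=C_L\,q^{k/2}n^{(k-1)/2}$. Lemma 3(i) now gives the lower bound in (7), and Lemma 3(ii) gives the lower bound in (4).

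For random angles, Lemma 1, independence of the layers and Markov's inequality show that

$$\prod_l\|\kappa_l\|_4^4\le\delta^{-1}(2N^{\nu_r-1})^L\tag{14}$$

with probability at least $1-\delta$. Substituting (14) in (4) gives (5). ∎

**Classical Evaluation Algorithms**

Each algorithm below clips its output to $[-1,1]$, which cannot increase the error.

*Proof of the upper bound in Theorem 3.* This is path sampling, as in [16]. Replace each $\kappa_l$ by a minimizer $\kappa'_l$ in (6) with $\eta=\varepsilon/4L$. This changes (2) by at most $(1+\varepsilon/4L)^L-1\le\varepsilon/2$. If some $\kappa_l'$ vanishes, output $0$.

Otherwise draw $s_0$ uniformly, and draw each step $s_l-s_{l-1}$ with probability proportional to $|\kappa'_l|$. Multiply $\prod_l\|\kappa'_l\|_1$ by the phases of the kernel entries and gates along the path, and take the real part. This costs $L+1$ queries. The result is unbiased for the modified network and has modulus at most $\prod_lW_\eta(K_l)$. The average of $\lceil4\varepsilon^{-2}\prod_lW_\eta(K_l)^2\rceil$ samples has standard deviation at most $\varepsilon/2$. ∎

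*Proof of the upper bound in Theorem 1.* This bound is due to [15], and we include a proof that covers complex gates. Given a known vector $h\neq0$, draw $q$ indices with probabilities $|h_s|^2/\|h\|^2$. Let $\tilde h$ be the average of the corresponding vectors $\|h\|^2|s\rangle/\overline{h_s}$, and let $\tilde h=0$ if $h=0$. Then $\mathbb E\tilde h=h$, and the inner product of $\tilde h$ with any unit vector has variance at most $\|h\|^2/q$. In particular, $\mathbb E\|\tilde h\|^2\le(1+N/q)\|h\|^2$.

Evaluate (2) from right to left, and replace the current vector $h$ by $\tilde h$ before each gate. Each gate then costs $q$ queries. The errors in the final amplitude are martingale increments, so the mean squared error is at most $q^{-1}\sum_{l=0}^L(1+N/q)^l$. This is at most $\varepsilon^2$ for some $q\le C_{L,\varepsilon}N^{L/(L+1)}$. ∎

*Proof of Theorem 2.* The algorithm has two rounds. The first gives a very noisy estimate of each entry of $KG_0|u\rangle$. The second queries positions where this estimate is unusually large, since these carry more information per query. Below, $N\to\infty$ with $\varepsilon$ and $B$ fixed.

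*Reduction to a real sum.* Obtain $K'$ from $K$ by setting to zero the entries of modulus above $N^{-0.3}$. Each row and column of $K-K'$ has absolute sum at most $BN^{-0.1}$, so its operator norm is $o(1)$. For indices $i=(s,\sigma)$, where $\sigma$ ranges over the fourth roots of unity, put

$$Q_{it}=\mathrm{Re}\big(\bar\sigma K'_{st}(G_0)_{tt}\big),\qquad Y_i=\mathrm{Re}\big(\sigma(G_1)_{ss}\big),\qquad h_i=\sum_tQ_{it}.$$

Querying token $t$ reveals column $t$ of $Q$, and querying token $s$ reveals $Y_{(s,\sigma)}$. The identity $\sum_\sigma\mathrm{Re}(\sigma y)\,\mathrm{Re}(\bar\sigma z)=2\,\mathrm{Re}(yz)$ gives

$$\Phi=\frac1{2N}\sum_iY_ih_i+o(1).$$

We also have $\sum_iY_i=0$ and $|Y_i|\le1$. The rows of $Q$ have norm at most $1$, and $\|Q\|\le\sqrt2\|K'\|\le2$ for large $N$. Hence $\sum_ih_i^2\le4N$.

*The algorithm.* Set

$$c=10^{-3},\quad q=\Big\lceil\frac{10}\varepsilon\sqrt{\frac N{c\ln N}}\Big\rceil,\quad p=\frac qN,\quad\beta=\sqrt{\frac{c\ln N}p},\quad\gamma=p\beta .$$

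Then $\beta=N^{1/4+o(1)}$ and $\gamma=N^{-1/4+o(1)}$, so $\beta|Q_{it}|<1$ for large $N$. Draw independent Poisson variables $k_t$ of mean $p$, and query the tokens with $k_t>0$. Compute the positive weights

$$w_i=\prod_t(1+\beta Q_{it})^{k_t},\qquad\tilde w_i=\min(w_i,N^{0.1}),\qquad\Xi=\sum_i\tilde w_i .$$

Next draw $q$ independent indices with probabilities $\tilde w_i/\Xi$, and query their values $Y_i$. Output the average of these values times $\Xi/(2\gamma N)$. Given the first round, the output has mean $X=(2\gamma N)^{-1}\sum_iY_i\tilde w_i$.

*Error of the first round.* The Poisson generating function gives

$$\mathbb Ew_i=e^{\gamma h_i},\qquad\mathrm{Cov}(w_i,w_{i'})=e^{\gamma h_i+\gamma h_{i'}}\big(e^{p\beta^2(QQ^{\mathsf T})_{ii'}}-1\big),\qquad\mathbb Ew_i^4\le e^{4\gamma h_i}N^{11c}.$$

The last bound uses $(1+t)^4-1\le4t+11t^2$ for $|t|\le1$.

Let $I=\{i:|h_i|\le N^{0.2}\}$. On $I$ we have $\gamma h_i=o(1)$ uniformly. At most $4N^{0.6}$ indices lie outside $I$, and $\sum_{i\notin I}|h_i|\le4N^{0.8}$. We compare $\sum_iY_i\tilde w_i$ with $\gamma\sum_iY_ih_i$ in four steps.

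1. Dropping the indices outside $I$ changes the first sum by at most $4N^{0.7}$.
2. On $I$ we have $\mathbb E(w_i-\tilde w_i)\le N^{-0.3}\,\mathbb Ew_i^4$. Replacing $\tilde w_i$ by $w_i$ therefore costs $O(N^{0.7+11c})$ in expectation.
3. The $k$-th entrywise power of $QQ^{\mathsf T}$ is a submatrix of its $k$-th tensor power, so it has norm at most $4^k$. Expanding the exponential in the covariance gives $\mathrm{Var}\sum_IY_iw_i\le N^{4c}\sum_Ie^{2\gamma h_i}$. The standard deviation is thus $O(N^{0.5+2c})$.
4. Using $\sum_iY_i=0$ and $e^t=1+t+O(t^2)$, the mean is
$$\sum_IY_ie^{\gamma h_i}=\gamma\sum_iY_ih_i+O(N^{0.6}+\gamma N^{0.8}+\gamma^2N).$$

Since $\gamma N=N^{0.75+o(1)}$, every error is $o(\gamma N)$. Hence $\mathbb E|X-\Phi|=o(1)$, uniformly in the input.

*Error of the second round.* For large $N$ we have $\mathbb E\,\Xi\le\sum_Ie^{\gamma h_i}+4N^{0.7}\le10N$. The mean absolute deviation of the output from $X$ is therefore at most

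$$\frac{\mathbb E\,\Xi}{2\gamma N\sqrt q}\le\frac5{\gamma\sqrt q}=\frac5q\sqrt{\frac N{c\ln N}}\le\frac\varepsilon2 .$$

If $\sum_tk_t>2q$, which has probability $o(1)$, the algorithm outputs $0$ without querying. It thus makes at most $3q$ queries and has mean error $\varepsilon/2+o(1)$.

For the last claim of the theorem, (14) supplies the hypothesis with $B=2\sqrt e/\delta$. On the same event, (4) gives the matching lower bound. ∎

**Streaming Complexity**

*Proof of Theorem 4.* Run $\lceil\varepsilon^{-2}\rceil$ copies of the circuit side by side, without the angle register. On the update "add $\phi$ to $x_{s,l}$", apply the phase $e^{i\phi}$ controlled on readout $1$ and position $s$. This takes $O(n)$ gates and one ancilla [24]. The updates for feature $l$ multiply to the controlled $G_l$, and the kernel is applied before the next feature begins. On an unordered stream, handle one feature per pass.

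For the lower bound we use the XOR-lifting method of [25]. Alice holds $y\in\{\pm1\}^\Omega$ and Bob holds $y'\in\{\pm1\}^\Omega$. For each feature in turn, Alice and then Bob add $\pi$ wherever their sign is negative. Alice also adds $\alpha$ to all of feature $0$. The resulting ordered stream describes $x^\alpha(y\circ y')$.

Passing the memory back and forth gives a protocol with $d=2(L+1)PS$ bits and shared randomness. Let $f(z)$ be its mean output when $y$ is uniform and $y'=y\circ z$. Every restriction of $f$ has the same form, since the players can generate the fixed coordinates from shared randomness.

Fix the shared randomness. The protocol partitions the inputs into at most $2^d$ rectangles $E\times E'$, each with an output in $[-1,1]$. A rectangle contributes at most $|\hat{\mathbf 1}_E(J)\,\hat{\mathbf 1}_{E'}(J)|$ to $|\hat f(J)|$. With $p=1+1/d$, the hypercontractive inequality [26] gives

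$$\sum_{|J|=k}\hat{\mathbf 1}_E(J)^2\le(p-1)^{-k}\Pr[E]^{2/p}.$$

By the Cauchy–Schwarz and Hölder inequalities,

$$\sum_{|J|=k}|\hat f(J)|\le d^k\sum_{E\times E'}\Pr[E\times E']^{1/p}\le d^k\,2^{d(1-1/p)}\le2d^k .$$

Averaging over the randomness, we may take $\Gamma_k=2d^k$ in Lemma 3. Part (i) gives the first bound of the theorem. Part (ii) and (14) give the second. ∎

**Non-Stationary Kernels**

For one layer, stationarity is not needed. When $L=1$, the proof of Lemma 3(i) uses only Lemma 2(a), which holds for any matrix. The upper bound follows by sampling pairs $(s,t)$ in proportion to $|K'_{st}|$, where $K'$ is a minimizer in (8). So for every matrix $K$ of operator norm at most $1$, there is an absolute constant $c>0$ with

$$\frac{c\,W_{a_1\varepsilon}(K)}{\sqrt{\log N}}\le R_\varepsilon\le2\Big\lceil\frac{4\,W_{\varepsilon/4}(K)^2}{\varepsilon^2}\Big\rceil .$$

This covers any ansatz on the position register, including the strongly entangling layers used in [5]. For bilinear readouts, it provides a converse to the necessary conditions of [16, 17].
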